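\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{On tight Euclidean designs of odd strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\He}{\mathrm{He}}

\begin{document}
\maketitle

\begin{abstract}
A Euclidean $t$-design is a weighted finite set in $\R^n$ which integrates the polynomials of degree at most $t$ over a union of concentric spheres; it is tight if it attains the Fisher-type bound. For one sphere, the possible parameters of tight designs were determined by Bannai and Damerell. We extend their theorem to an arbitrary number of spheres, for every odd strength and all sufficiently large dimensions. Namely, for each odd $t\geq 9$, tight Euclidean $t$-designs exist in only finitely many dimensions. For $t=5$ and $t=7$, with finitely many exceptions, the dimension must be of the form $k^2-2$ ($k$ odd) and $3k^2-4$, respectively. The same restrictions follow for cubature formulae which attain M\"oller's bound for a rotation-invariant measure.

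In Part I we show that a tight design gives rise to a rational point of small height near the zeros of a Hermite polynomial. In Part II we derive the theorem, using Schmidt's subspace theorem for $t\geq 9$ and a determinant estimate for $t=5$ and $t=7$.
\end{abstract}

\section{Introduction}

Euclidean designs, due to Neumaier and Seidel \cite{NS}, extend the spherical designs of Delsarte, Goethals, and Seidel \cite{DGS} by allowing several radii and unequal weights. We begin with the definitions and with the known results on designs of minimum size.

We write $\mathrm{Hom}_l(\R^n)$ and $\mathrm{Harm}_l(\R^n)$ for the homogeneous and the homogeneous harmonic polynomials of degree $l$. We set $d(l)=\dim\mathrm{Hom}_l(\R^n)=\binom{l+n-1}{n-1}$, with $d(l)=0$ for $l<0$. The \emph{layers} of a finite set ${\cal X}\subset\R^n\setminus\{0\}$ are its non-empty intersections with spheres centered at the origin. Of the equivalent definitions in \cite{NS}, we use the following.

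\begin{defin}[Neumaier--Seidel, \cite{NS}]
A finite set ${\cal X}\subset\R^n\setminus\{0\}$ with a weight function $w:{\cal X}\to\R^+$ is a \textup{\textbf{Euclidean $t$-design}} if
$$\sum_{x\in{\cal X}}w(x)\|x\|^{2i}h(x)=0$$
whenever $h\in\mathrm{Harm}_l(\R^n)$, $l\geq1$, $i\geq0$, and $l+2i\leq t$.
\end{defin}

Throughout this paper $t$ is odd, and we put
$$t=2s+1,\qquad m=\lfloor s/2\rfloor .$$

\begin{thm}[M\"oller, \cite{Mol}; Delsarte--Seidel, \cite{DS}]\label{fisher}
A Euclidean $t$-design on $p$ layers has at least $N(n,p,t)=2\sum_{j=0}^{p-1}d(s-2j)$ points.
\end{thm}

A design with exactly this many points is called \emph{tight}. On a single sphere we have the following classical result.

\begin{thm}[Bannai--Damerell, \cite{BD1,BD2}]\label{BD}
Suppose that a tight spherical $t$-design exists in $\R^n$, where $n\geq4$ and $t\geq5$ is odd. Then $t=5$ and $n=k^2-2$ for an odd integer $k$; or $t=7$ and $n=3k^2-4$ for an integer $k$; or $(n,t)=(24,11)$.
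\end{thm}

Neumaier and Seidel conjectured that no further tight designs of strength at least $4$ arise when more layers are allowed. This is false in small dimensions. In particular, Bajnok \cite{Baj} found tight designs of every strength in the plane, as well as examples with $(n,p,t)=(3,2,5)$, $(3,3,7)$, and $(4,2,7)$, and he asked for a classification.

Progress on this question has been mainly for two layers. The case $t=5$ was treated by Et.\ Bannai \cite{EtB}. Bannai and Bannai treated $t=7$ and $t=9$ (see \cite{BB9}), and obtained finiteness results for larger odd $t$ in \cite{BB14}. For more layers, Hirao, Nozaki, Sawa, and Vatchev \cite{HNSV} proved that a minimal cubature formula of degree $4k+1$ in high dimension has a layer with rational inner products, and they excluded the degrees $13$ and $21$ for one particular integral.

There are two obstacles in general. The angles of a tight design are the zeros of a polynomial whose coefficients depend on unknown radii and weights. Moreover, $p$ is not bounded in terms of $t$, so that every layer might be small. Our main result makes no assumption on the layers.

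\begin{thm}\label{main}
For every odd $t\geq5$ there is a number $n_0(t)$ with the following property. If $n\geq n_0(t)$ and a tight Euclidean $t$-design exists in $\R^n$, on any number of layers, then either
\begin{enumerate}
\item $t=5$ and $n=k^2-2$ for an odd integer $k$; or
\item $t=7$ and $n=3k^2-4$ for an integer $k$.
\end{enumerate}
In particular, for each odd $t\geq9$, tight Euclidean $t$-designs exist in only finitely many dimensions.
\end{thm}

\emph{Remarks.} 1. Tight designs with $t=1$ and $t=3$ exist in every dimension. Whether the two families in Theorem \ref{main} occur infinitely often is open even for $p=1$.

2. Theorem \ref{main} is not a complete classification. It says nothing about $n<n_0(t)$ or about even $t$, and for $t\geq9$ our proof does not yield a value for $n_0(t)$.

\medskip

Now consider a rotation-invariant measure on $\R^n$ with finite moments, whose support has interior points. By \cite{Mol}, a cubature formula of degree $t$ with positive weights needs at least $2\sum_{j=0}^m d(s-2j)$ nodes if $s$ is odd, and at least one fewer than this if $s$ is even. For degrees $4k+1$ and $n\geq3$, it has long been believed that this bound is attained only in exceptional cases; see \cite{HNSV}.

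\begin{cor}\label{cub}
Let $t\geq5$ be odd and $n\geq n_0(t)$. Outside the two cases of Theorem \ref{main}, M\"oller's bound is not attained for any such measure.
\end{cor}

In Section 2 we express the angles of a tight design by a reproducing kernel; this method is standard (see \cite{DS,EtB,HNSV}). In Section 3 we show that their ratios are very close to rational numbers of small height. The underlying idea, that an integer matrix of low rank forces arithmetic conditions, comes from the theorem of Larman, Rogers, and Seidel \cite{LRS} and its extension by Nozaki \cite{Noz}. Our version needs no large layer, and it bounds the heights.

In Sections 4, 5, and 6 we prove Theorem \ref{main} for $t\geq13$, for $t\in\{9,11\}$, and for $t\in\{5,7\}$, respectively. We apply the subspace theorem to polynomials filtered by their order of vanishing, following Faltings and W\"ustholz \cite{FW}, Corvaja and Zannier \cite{CZ}, and McKinnon and Roth \cite{MR}.

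From now on $t\geq5$ is fixed, and $n$ tends to infinity through dimensions which admit a tight $t$-design. The constants implied by $O$, $\ll$, and $\gg$ never depend on $n$ or on $p$.

\vspace*{.2in}
\begin{center}
{\Large\bf Part I: The Angles of a Tight Design}
\end{center}

\section{The reproducing kernel}

Let ${\cal P}=\bigoplus_{j=0}^m\mathrm{Hom}_{s-2j}(\R^n)$. Its restriction to a union of $p$ concentric spheres has dimension $N(n,p,t)/2$. A design is \emph{antipodal} if ${\cal X}=-{\cal X}$ and $w(-x)=w(x)$. We first reduce to this case, starting from M\"oller's proof of Theorem \ref{fisher}.

\begin{lem}
If a tight Euclidean $t$-design exists in $\R^n$, then so does an antipodal one.
\end{lem}

\emph{Proof.} Let $E$ be the restriction of ${\cal P}$ to ${\cal X}$. The design integrates the squares of the members of ${\cal P}$, so $\dim E=|{\cal X}|/2$. For every linear form $\ell$, the space $\ell E$ is orthogonal to $E$ with respect to $w$. Choosing $\ell_0$ without zeros on ${\cal X}$, we get $\ell E\subseteq E^\perp=\ell_0E$.

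Thus $E$ is closed under multiplication by all $\ell/\ell_0$, and hence by the indicator function of any line $L$ through the origin. If the points of ${\cal X}$ on $L$ have $p_L$ different norms, it follows that
$$\dim E=\sum_L\dim (E|_{{\cal X}\cap L})=\sum_L\min\{p_L,m+1\}.$$

The weights on $L$ define a measure with $p_L$ atoms in the variable $\|x\|^2$. If $p_L>m+1$, replace this measure by its Gauss quadrature with $m+1$ nodes, which is exact to degree $2m+1\geq s$. Then divide each atom equally between the two corresponding points of $L$.

The resulting antipodal set has $|{\cal X}|$ points. It gives the same sums as $({\cal X},w)$ for even polynomials of degree at most $2s$, so it is a $t$-design. Either the two sets have the same radii, or both have more than $m$ layers. Hence the new design is tight. \hfill$\Box$

\medskip

So let $({\cal X},w)$ be antipodal and tight, and let ${\cal Y}$ contain one point of each antipodal pair. For $x,y\in{\cal Y}$ put
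$$u_x=x/\|x\|,\qquad \xi_{xy}=\sqrt n\,u_x\cdot u_y.$$
Let $\omega_x$ be proportional to $w(x)\|x\|^{2s}$, with $\sum_{x\in{\cal Y}}\omega_x=1$. The \emph{mass} of a subset of ${\cal Y}$ is its total $\omega$-weight. By the design property, the points $u_x$ with weights $\omega_x$ give the correct spherical average of every even polynomial of degree at most $2s$.

Let $f_0=1,f_1,\dots,f_{p-1}$ be the orthonormal polynomials in the variable $\|x\|^{-2}$ with respect to $\omega$, and put $f_j=0$ for $j\geq p$. Consider the functions $f_j(x)h(u_x)$, where $j<p$ and $h$ runs through orthonormal bases of the spaces $\mathrm{Harm}_l(\R^n)$ with $l=s-2j,s-2j-2,\dots$. When multiplied by $\|x\|^s$ they belong to ${\cal P}$, so they are orthonormal on $({\cal Y},\omega)$. There are $|{\cal Y}|$ of them, so they form a basis.

Let $Q_l$ be the reproducing kernel of $\mathrm{Harm}_l(\R^n)$ on the unit sphere, and let
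\begin{equation}\label{geg}
C_l(\alpha)=Q_l(\alpha)+Q_{l-2}(\alpha)+\cdots=\sum_i(-1)^i\frac{(n/2)_{l-i}}{i!\,(l-2i)!}(2\alpha)^{l-2i}
\end{equation}
be the Gegenbauer polynomial with parameter $n/2$. We obtain
\begin{equation}\label{kernel}
\sum_{j=0}^m f_j(x)f_j(y)\,C_{s-2j}(u_x\cdot u_y)=\delta_{xy}/\omega_x .
\end{equation}
In particular, $\omega_x\leq1/C_s(1)=1/d(s)$.

We call $x\in{\cal Y}$ \emph{good} if $\sum_{j=1}^mf_j(x)^2\leq100m$. The good points have mass at least $0.99$, so their number is $\gg n^s$.

Next we locate the zeros of the left-hand side of (\ref{kernel}). With $e_i$ denoting the elementary symmetric polynomials, define for $a=(a_1,\dots,a_m)$
$$E_i(a,\eta)=e_i(a_1^2,\dots,a_m^2)\,\frac{2^i\,i!\,(s-2i)!}{s!}\prod_{h=1}^i\bigl(1+2(s-h)\eta\bigr)\qquad(0\leq i\leq m).$$
As a polynomial in $\xi=\xi_{xy}$, the left-hand side of (\ref{kernel}) is a non-zero multiple of $\xi^{s-2m}\prod_{j=1}^m(\xi^2-a_j^2)$. By (\ref{geg}), the vector $a=a(x,y)$ is determined by
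\begin{equation}\label{E}
E_i(a,1/n)=\sum_{j=0}^m(-1)^jf_j(x)f_j(y)\prod_{h=0}^{j-1}\frac{i-h}{n/2+s-1-i-h}.
\end{equation}

Let $\He_l$ be the monic Hermite polynomials for the standard normal distribution, and let $z_1<\dots<z_m$ be the positive zeros of $\He_s$. Then $E_i(z,0)=1$ for all $i$. Since the $z_j^2$ are distinct and non-zero, near $z$ the vector $a$ is an analytic function of $E_1,\dots,E_m$ and $\eta$. Hence, for good $x$ and $y$,
$$a(x,y)=z+O(1/n).$$
If moreover $x\neq y$, then $\xi_{xy}$ equals some $\pm a_j(x,y)$, or possibly $0$ when $s$ is odd.

Although the values $f_j(x)$ are unknown, they confine $a$ to a very thin region. For $2\leq j\leq m$ let
$$\phi_j=\sum_{i=0}^j(-1)^i\binom ji E_iE_1^{j-i}.$$
This polynomial has rational coefficients and is homogeneous of degree $2j$ in $a$.

\begin{lem}\label{box}
For good $x$ and $y$ we have $\phi_j(a(x,y),1/n)=O(n^{-j})$.
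\end{lem}

\emph{Proof.} The right-hand side of (\ref{E}) has the form $1+\sum_{l=1}^{m-1}n^{-l}\pi_l(i)+O(n^{-m})$, where $\pi_l$ is a polynomial of degree at most $l$ with bounded coefficients. By the binomial series, $E_1^{-i}$ has the same form, and therefore so does $E_iE_1^{-i}$. Taking the $j$-th finite difference in $i$ removes all terms with $l<j$. \hfill$\Box$

\medskip

We put $\zeta=z/z_1$ and $K=\Q(z_1,\dots,z_m)$. On the hyperplane $a_1=1$, the functions $\eta$ and $E_i/E_1^i$ ($2\leq i\leq m$) are local coordinates at $(\zeta,0)$. Consequently, so are $\eta,\phi_2,\dots,\phi_m$.

We end this section by deriving Corollary \ref{cub} from Theorem \ref{main}. The non-zero nodes of a cubature formula as in the corollary form a Euclidean $t$-design, say on $p$ layers. No non-zero member of ${\cal P}$ vanishes at all the nodes. This forces $p\geq m+1$, except that $p=m$ is possible when $s$ is even and the origin is a node. In either case, a formula attaining M\"oller's bound has at most $N(n,p,t)$ non-zero nodes, so these form a tight design.

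\section{Rational points of small height}

We start with two facts about integer matrices. In both, $0<\delta\leq1/10$ is fixed and $n$ is large.

\begin{lem}\label{round}
Fix $\alpha\geq1$. Let $A=B+\Delta$ be an integer matrix with entries $n^{O(1)}$, where $B$ has rank $O(n^\alpha)$. Suppose that the entries of $\Delta$ are $O(n^{-\alpha/2-\delta})$, except for at most one in each column, which is $O(n^{-\delta})$. Then $A$ has rank at most $n^{\alpha+\delta}$.
\end{lem}

\emph{Proof.} Consider a square submatrix of order $R=\lfloor n^{\alpha+\delta}\rfloor$. There the columns of $\Delta$ have length $O(n^{-\delta/2})\leq1/4$. Expand the determinant multilinearly. A non-zero term uses only $O(n^\alpha)$ columns of $B$, so by Hadamard's inequality the determinant is at most $2^R4^{-R}n^{O(n^\alpha)}<1$ in absolute value. Being an integer, it is zero. \hfill$\Box$

\begin{lem}\label{eigen}
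Let $A$ be a square integer matrix of order greater than $n^{1+\delta}$, with entries $n^{O(1)}$. Let $\mu_x=\mu_0+O(n^{-2\delta})$, where $|\mu_0|\leq n^{O(1)}$. Suppose that $A+\mathrm{diag}(\mu_x)$ differs entrywise by $O(1/n)$ from a matrix of rank $O(n)$. Then there is an integer $\mu$ with $|\mu-\mu_0|\leq n^{-\delta}$ for which $A+\mu I$ has rank at most $n^{1+\delta}$.
\end{lem}

\emph{Proof.} By Dirichlet's theorem there are integers $c$ and $q$ with $1\leq q\leq n^\delta$ and $|q\mu_0-c|\leq n^{-\delta}$. Lemma \ref{round} applies to $qA+cI$. Hence $\mu=c/q$ is a rational eigenvalue of $-A$, and so it is an integer. \hfill$\Box$

\medskip

The \emph{height} of a non-zero rational vector is the length of the primitive integer vector proportional to it. For $\beta\in\R^m$, let $P_k(\beta)$ be the row space of the $k\times m$ matrix $(\beta_j^{2i-1})$. When $\beta$ is rational, let $H_k(\beta)$ be the height of the vector of $k\times k$ minors of this matrix; it equals the covolume of $P_k(\beta)\cap\Z^m$. The rest of this section is devoted to the following result.

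\begin{prop}\label{rational}
Let $m\geq2$ and $\varepsilon>0$. For large $n$ there are good points $x,y$ and a vector $\beta\in\Q^m$ with $\beta_1=1$ such that
$$\beta=\frac{a(x,y)}{a_1(x,y)}+O(n^{-m})$$
and
$$H_k(\beta)\leq n^{(k-1/2)(m-k)+\varepsilon}\qquad(1\leq k\leq m/2).$$
\end{prop}

We first find a substitute for a large layer. Cut the axis of the variable $\|x\|^{-2}$ wherever a non-constant $f_j$, $j\leq m$, equals an integer multiple of $n^{1-m}$ of absolute value at most $10\sqrt m$. This gives $O(n^{m-1})$ intervals. Since there are $\gg n^{2m}$ good points, one interval contains a set ${\cal Z}$ of exactly $n^m$ good points.

Fix $x_0\in{\cal Z}$. By (\ref{E}),
\begin{equation}\label{cell}
a(x,y)=a(x_0,y)+O(n^{-m})
\end{equation}
for all $x\in{\cal Z}$ and all good $y$. By \emph{almost all} $y$ we mean all good points outside ${\cal Z}$, except for a set of mass $o(1)$. Note that ${\cal Z}$ itself has mass $o(1)$.

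For a good $y\notin{\cal Z}$ and $\lambda\in\R^m$, define a function $\lambda[y]$ on ${\cal Z}$ as follows. Its value at $x$ is $\pm\lambda_j$ if $\xi_{xy}=\pm a_j(x,y)$, and is $0$ if $\xi_{xy}=0$. We give $\R^{\cal Z}$ the root mean square norm.

Let $Z_k\subset\R^m$ be spanned by the vectors $(\He_{2i-1}(z_j))_j$ with $k<i\leq m$. It is a complement of $P_k(\beta)$, uniformly for $\beta$ near $\zeta$.

\begin{lem}\label{far}
Let $1\leq k\leq m/2$, and let $W\subset\R^{\cal Z}$ be any subspace of dimension $o(n^{2k})$. Then for almost all $y$ we have $\mathrm{dist}(\rho[y],W)\gg|\rho|$ for every $\rho\in Z_k$.
\end{lem}

\emph{Proof.} For $1\leq i<s$ write $Q_i(\xi/\sqrt n)=\kappa_i\hat Q_i(\xi)$ with $\hat Q_i$ monic. Then $\kappa_i\sim n^{i/2}/i!$ and $\hat Q_i\to\He_i$. Put $g_{i,y}(x)=\hat Q_i(\xi_{xy})$. By the design property,
$$\sum_{y\in{\cal Y}}\omega_y\,g_{i,y}(x)g_{i,y}(x')=\kappa_i^{-1}\hat Q_i(\xi_{xx'}).$$
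This is $O(1)$ for $x=x'$, and $O(n^{-i/2})$ for distinct $x,x'\in{\cal Z}$. So the operator $\sum_y\omega_y\,g_{i,y}\otimes g_{i,y}$ has squared Hilbert--Schmidt norm $O(n^{-i}+n^{-m})$. By the Cauchy--Schwarz inequality, every orthogonal projection $\Pi$ on $\R^{\cal Z}$ therefore satisfies
\begin{equation}\label{HS}
\sum_y\omega_y\|\Pi g_{i,y}\|^2\ll\sqrt{(n^{-i}+n^{-m})\,\mathrm{rank}\,\Pi}.
\end{equation}

First let $\Pi$ project onto the constants. For almost all $y$, the mean of $\He_i(\xi_{xy})$ over $x\in{\cal Z}$ is then $o(1)$ for $1\leq i<s$. Each $\xi_{xy}$ is within $o(1)$ of one of the $s$ zeros of $\He_s$, so the proportions belonging to these zeros tend to the Gauss--Hermite weights. These weights are positive, and thus $\|\rho[y]\|\gg|\rho|$.

Now let $\Pi$ project onto $W$. Up to an error $o(|\rho|)$, the function $\rho[y]$ is a combination of the $g_{i,y}$ with $2k<i<s$, with coefficients $O(|\rho|)$. So (\ref{HS}) gives $\|\Pi\rho[y]\|=o(|\rho|)$ for almost all $y$. \hfill$\Box$

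\medskip

We now prove Proposition \ref{rational}. Let $\delta>0$ be small in terms of $m$ and $\varepsilon$.

\emph{Step 1: the point $\beta$.} For a good $y\notin{\cal Z}$ put $b=a(x_0,y)/a_1(x_0,y)$. By Dirichlet's theorem there is a vector $\lambda=\lambda_y\in\Z^m$, with first coordinate $q$, such that
$$1\leq q\ll n^{(m-1)(1/2+\delta)},\qquad \lambda=qb+O(n^{-1/2-\delta}).$$
Let $U\subset\R^{\cal Z}$ consist of the linear functions of $u_x$. By (\ref{cell}), $b[y]$ is within $O(n^{-m})$ at every point of the function $\xi_{xy}/a_1(x_0,y)$, which lies in $U$. As $qn^{-m}\leq1/n$, Lemma \ref{round} applies to the matrix with columns $\lambda_y[y]$. These columns and $U$ therefore span a space $W_1$ of dimension $O(n^{1+\delta})$.

Write $\lambda=cb+\rho$ with $\rho\in Z_1$ and $c=O(q)$. Then $\rho[y]$ is within $O(qn^{-m})$ of $W_1$. By Lemma \ref{far}, $\rho=O(qn^{-m})$ for almost all $y$. Since $c=q-\rho_1$, for these $y$ the rational vector $\beta=\beta_y=\lambda/q$ satisfies $\beta=b+O(n^{-m})$.

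\emph{Step 2: the heights.} Let $1\leq k\leq m/2$ and $\alpha=(2k-1)(1+\delta)$. The products of $2k-1$ members of $W_1$ span a space $U_k$ of dimension $O(n^\alpha)$. Since $\beta_y[y]\in W_1$, the function $\pi[y]$ lies in $U_1+\dots+U_k$ for every $\pi\in P_k(\beta_y)$.

Call $y$ \emph{exceptional} if some $\nu_y\in\Z^m\setminus P_k(\beta_y)$ is within $n^{-\alpha/2-\delta}$ of $P_k(\beta_y)$. Reducing $\nu_y$ modulo the integer vectors $(\lambda_j^{2i-1})_j$, $i\leq k$, we may assume that its entries are $n^{O(1)}$. By Lemma \ref{round}, the functions $\nu_y[y]$ together with $U_1,\dots,U_k$ span a space $W$ of dimension $O(n^{\alpha+\delta})=o(n^{2k})$.

For an exceptional $y$, write $\nu_y=\pi+\rho$ with $\pi\in P_k(\beta_y)$ and $0\neq\rho\in Z_k$. Then $\rho[y]\in W$. By Lemma \ref{far}, almost all $y$ are therefore non-exceptional.

For such a $y$, the orthogonal projection of $\Z^m$ to $P_k(\beta)^\perp$ is a lattice of rank $m-k$ and covolume $1/H_k(\beta)$, whose non-zero vectors are longer than $n^{-\alpha/2-\delta}$. Minkowski's theorem gives $H_k(\beta)\ll n^{(\alpha/2+\delta)(m-k)}$. This completes the proof of Proposition \ref{rational}.

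\vspace*{.2in}
\begin{center}
{\Large\bf Part II: The Possible Dimensions}
\end{center}

\section{Strength at least $13$}

In this section we prove Theorem \ref{main} for $m\geq3$.

\subsection{Two arithmetic lemmas}

We use Schmidt's subspace theorem \cite{Sch} in the following form. Let $L_1,\dots,L_M$ be linearly independent linear forms in $M$ variables with real algebraic coefficients, and let $\varepsilon>0$. Then the non-zero integer solutions of $\prod_i|L_i(v)|<|v|^{-\varepsilon}$ lie in finitely many proper subspaces of $\Q^M$.

\begin{lem}\label{schmidt}
Let $X$ tend to infinity through a sequence, and let $v_X\in\Q^M$ have height $O(X^T)$ and length $\gg1$. Suppose that every proper subspace of $\Q^M$ contains $v_X$ for only finitely many $X$. Suppose also that, for each integer $\tau\geq1$, the linear forms $L$ over $K$ with $L(v_X)=O(X^{-\tau})$ form a subspace of codimension at most $\ell(\tau)$. Then
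$$\sum_{\tau\geq1}\max\{M-\ell(\tau),0\}\leq MT.$$
\end{lem}

\emph{Proof.} Let $\Sigma$ be a partial sum of the series. A basis adapted to these nested subspaces satisfies $\prod_i|L_i(v_X)|\ll X^{-\Sigma}$. For the primitive integer multiple of $v_X$, the product is then $O(X^{MT-\Sigma})$. If $\Sigma>MT$, this contradicts the subspace theorem. \hfill$\Box$

\medskip

We will use the lemma with a fixed function $\ell(\tau)\sim c\tau^b$ and with larger and larger values of $M$. Summing the series, we get
\begin{equation}\label{mean}
T\geq(1-o(1))\,\frac b{b+1}\left(\frac Mc\right)^{1/b}\qquad(M\to\infty).
\end{equation}

\begin{lem}\label{galois}
If $m\geq3$, then $[\Q(\zeta_2,\dots,\zeta_m):\Q]\geq2^{m-2}m!$.
\end{lem}

\emph{Proof.} The numbers $z_j^2/2$ are the zeros of the Laguerre polynomial $L_m^{(-1/2)}$ or $L_m^{(1/2)}$. These polynomials have Galois group $S_m$; this is due to Schur \cite{Schur} for $m>12$, and is proved for all $m$ in \cite{Lai}. So $L=\Q(z_1^2,\dots,z_m^2)$ has degree $m!$, and $\mathrm{Gal}(K/L)$ is a subgroup of $\{\pm1\}^m$ invariant under permutations.

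It suffices to show that this subgroup contains a non-constant vector. For then it contains all vectors with an even number of minus signs, so that $[K:\Q]\geq2^{m-1}m!$. Furthermore, $\sum z_j^2$ is rational, so $z_1^2\in\Q(\zeta)$ and $[K:\Q(\zeta)]\leq2$.

For $s\geq7$, Bertrand's postulate gives a prime $\ell$ with $s/2<\ell\leq s-2$ (for $s=7$ take $\ell=5$). The coefficient of $Y^{m-i}$ in $\prod_j(Y-z_j^2)$ is $\pm s!/(2^i\,i!\,(s-2i)!)$. Its $\ell$-adic valuation is $1$ if $s-2i<\ell$, and $0$ otherwise. So over $\Q_\ell$ this polynomial is the product of an Eisenstein polynomial of some degree $b$, with $1\leq b<m<\ell$, and a polynomial whose roots are units.

The unit roots are distinct modulo $\ell$. Indeed, $\He_s(\xi)\equiv\xi^\ell\He_{s-\ell}(\xi)$, and $\He_{s-\ell}$ has discriminant $\prod_{j\leq s-\ell}j^j$. As the Eisenstein factor is tamely ramified, $\ell$ has ramification index $b$ in $L$. But some ratio $z_i/z_j$ has valuation $1/(2b)$, so it does not lie in $L$, as required.

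For $s=6$ we have $\He_6(\xi)\equiv(\xi-6)(\xi+6)(\xi^4+8\xi^2+8)$ modulo $13$, and the quartic is irreducible. The square of a Frobenius element thus changes exactly two of the three signs. \hfill$\Box$

\subsection{Counting polynomials}

Suppose that tight $t$-designs exist in infinitely many dimensions. Fix a small $\varepsilon>0$, and let $\beta=\beta(n)$ be given by Proposition \ref{rational}. The points $(\beta,\eta)=(\beta(n),1/n)$ tend to $(\zeta,0)$, and by Lemma \ref{box} they satisfy $\phi_j(\beta,\eta)=O(n^{-j})$.

We pass to an infinite subsequence whose Zariski closure is minimal. Then every member of $\Q[\beta_2,\dots,\beta_m,\eta]$ vanishes either at all of our points or at only finitely many. Let ${\cal R}$ be the quotient by the ideal of the former polynomials. It is an integral domain, in which $\eta$ is neither zero nor a unit.

Put ${\cal R}_0={\cal R}/\eta{\cal R}$. Let $\chi(D)$ be the dimension of the image in ${\cal R}_0$ of the polynomials in $\beta$ of degree at most $D$. Then
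$$\chi(D)\sim g\,D^r/r!$$
for some integers $g\geq1$ and $0\leq r\leq m-1$.

\emph{Orders of vanishing.} Give $\eta$ the weight $1$ and $\phi_j$ the weight $j$. Let $J_\tau\subset{\cal R}$ be the ideal generated by the monomials in $\eta,\phi_2,\dots,\phi_m$ of weight at least $\tau$.

For $\eta=0$, the equations $\phi_j=0$ say that $E_i=E_1^i$ for all $i$, and they have finitely many complex solutions with $\beta_1=1$. So ${\cal R}_0/J_1{\cal R}_0$ has a finite basis. The products of this basis with the monomials in the $\phi_j$ of weight less than $\tau$ span ${\cal R}_0/J_\tau{\cal R}_0$, and they have degree at most $2\tau+O(1)$. Filtering by the powers of $\eta$, we get
$$\dim_\Q{\cal R}/J_\tau\leq\sum_{i=1}^\tau\chi(2i+O(1))\sim\frac{g\,2^r\tau^{r+1}}{(r+1)!}.$$

The algebra $K\otimes{\cal R}/J_\tau$ is a product of local algebras, and those at the Galois conjugates of $(\zeta,0)$ have equal dimensions. By Lemma \ref{galois}, the one at $(\zeta,0)$ has dimension at most $\ell(\tau)$, where
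\begin{equation}\label{length}
\ell(\tau)\sim\frac{g\,2^r\tau^{r+1}}{G\,(r+1)!}
\end{equation}
and $G=2^{m-2}m!$.

When $r=m-1$, we may take $G=2^{m-1}m!$ instead. Indeed, $\eta,\phi_2,\dots,\phi_m$ are local coordinates, and the number of their monomials of weight less than $\tau$ is asymptotic to $\tau^m/(m!)^2$.

If a polynomial over $K$ is zero in this local algebra, then its product with some polynomial not vanishing at $(\zeta,0)$ lies in $K\otimes J_\tau$. It is therefore $O(n^{-\tau})$ along our sequence.

\emph{Independent polynomials.} For $k=1$ let $V=1$; for $k=3$ and $r\geq4$ let $V=9^r/100$. Let $D$ be a large multiple of $30$. We claim that ${\cal R}_0$ contains at least
\begin{equation}\label{count}
(1-o(1))\,gV D^r/r!
\end{equation}
linearly independent elements, each of which is the product of $D$ minors of order $k$ of $(\beta_j^{2i-1})$ and a monomial of bounded degree. For $k=1$ this is the definition of $\chi$, since $\beta_1=1$.

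For $k=3$, use the graded lexicographic order with $\beta_m>\dots>\beta_2$. The minor on the columns $i>j>l$ has leading monomial $\beta_i^5\beta_j^3\beta_l$. Polynomials whose leading monomials are distinct standard monomials of ${\cal R}_0$ are linearly independent. The standard monomials include $g$ disjoint families, each consisting of a fixed monomial times all monomials in some $r$ of the variables. So it is enough to count leading monomials in $r$ given variables.

Write a monomial of degree at most $9D$ in these variables as a decreasing word of length $9D$, filling up with the letter $\beta_1$. The word is determined by the $r$ positions $0\leq c_1\leq\dots\leq c_r\leq9D$ at which it passes to the next letter. Suppose that each of the intervals
$$[2.5D,5D],\quad[5D,6.5D],\quad[6.5D,8D],\quad[8D,8.5D]$$
contains some $c_j$. As $r\geq4$, this holds for a limiting proportion of at least
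$$4!\cdot2.5\cdot1.5^2\cdot0.5/9^4>1/100$$
of all words.

Assume first that all $c_j$ are multiples of $15$. Cut the word into $D$ blocks of length five, then $D$ blocks of length three, and then $D$ single letters. Each block is constant. Considering $i\leq D/2$ and $i>D/2$ separately, we see that the $i$-th blocks of the three kinds carry three different letters. So the word is the leading monomial of a product of $D$ minors.

In general, rounding each $c_j$ down to a multiple of $15$ preserves our condition and changes each exponent by less than $15$. Thus, after multiplication by the fifteenth powers of the $r$ variables, each of our words is a leading monomial of the required kind. This proves (\ref{count}).

\subsection{The final inequality}

Let $k\leq m/2$ be as above. Multiply the polynomials counted in (\ref{count}) by $1,\eta,\dots,\eta^{D'}$. Since ${\cal R}$ is a domain, the resulting $M$ polynomials are linearly independent in ${\cal R}$. Those free of $\eta$ do not vanish at $(\zeta,0)$.

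By Proposition \ref{rational}, their values at $(\beta(n),1/n)$ form a vector of height $O(n^T)$, where
$$T=hD+D'+O(1),\qquad h=(k-1/2)(m-k)+\varepsilon,$$
and the term $O(1)$ does not depend on $D$ and $D'$. So Lemma \ref{schmidt} applies with $X=n$. From (\ref{mean}), (\ref{length}), and (\ref{count}) we get
$$hD+D'\geq(1-o(1))\,\frac{r+1}{r+2}\Bigl((r+1)\,GV\,2^{-r}D^rD'\Bigr)^{1/(r+1)}.$$

If $r=0$, we take $k=1$, fix a large $D$, and let $D'\to\infty$. This gives $G\leq2$, which is false. If $r\geq1$, we take $D'\sim hD/r$ and let $D\to\infty$, obtaining
\begin{equation}\label{final}
GV\leq\Phi_r\,(2h)^r,\qquad\text{where}\quad\Phi_r=\frac{(r+2)^{r+1}}{(r+1)\,r^r}.
\end{equation}
The numbers $\Phi_r$ increase to $e^2$. We show that for each $r$, and a suitable $k$, the inequality (\ref{final}) fails when $\varepsilon=0$. It then also fails for our $\varepsilon$, provided that this was chosen small enough.

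Case 1: $3\leq m\leq7$. We take $k=1$, so that $2h=m-1$. For $r=m-1$, (\ref{final}) says that $2^{m-1}m\cdot m!\leq(m+1)^m$, contrary to the following table.
$$\begin{array}{c|ccccc}
m&3&4&5&6&7\\ \hline
2^{m-1}m\cdot m!&72&768&9600&138240&2257920\\
(m+1)^m&64&625&7776&117649&2097152
\end{array}$$
For $r\leq m-2$, the left-hand side of (\ref{final}) is halved, while the right-hand side is divided by at least $m-1\geq2$.

Case 2: $m\geq8$ and $r\leq3$. We again take $k=1$, and note that $2^{m-2}m!>e^2(m-1)^3$.

Case 3: $m\geq8$ and $r\geq4$. We take $k=3$, so that $2h=5(m-3)$. Then (\ref{final}) implies
$$2^{m-2}m!\leq100\,e^2\left(\frac{5(m-3)}9\right)^{m-1}.$$
For $m=8$, the left-hand side is $2580480$ and the right-hand side is less than $10^6$. From $m$ to $m+1$, the former is multiplied by $2(m+1)$, and the latter by
$$\frac59(m-2)\Bigl(1+\frac1{m-3}\Bigr)^{m-1}<2(m-2).$$

This completes the proof of Theorem \ref{main} for $t\geq13$.

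\section{Strengths $9$ and $11$}

In this section $m=2$. The inequality (\ref{final}) now gives no contradiction, so we need further integrality conditions.

We write $\zeta$ for the number $z_2/z_1$. It equals $\sqrt2+\sqrt3$ for $t=9$, and $(\sqrt6+\sqrt{15})/3$ for $t=11$; in both cases it has degree $4$. By Lemma \ref{box} and the implicit function theorem, there is a constant $c_1\in K$ such that
$$a_2(x,y)/a_1(x,y)=\zeta+c_1/n+O(n^{-2})$$
for all good $x$ and $y$.

Let $\delta=1/100$. Proposition \ref{rational} provides a fraction $\beta=P/q$ with
$$\beta=\zeta+c_1/n+O(n^{-2}),\qquad 1\leq q\leq n^{1/2+\delta}.$$
By Roth's theorem (the case of two variables in the subspace theorem), we also have $q\gg n^{1/2-\delta}$.

For $j=1,2$, let $A_j$ be the matrix, indexed by the good points, whose $(x,y)$ entry is $\pm1$ if $\xi_{xy}=\pm a_j(x,y)$, and $0$ otherwise. Put
$$\mu_x=q\sqrt n/a_1(x,x)=q\sqrt n/z_1+O(n^\delta).$$
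The matrix $qA_1+PA_2+\mathrm{diag}(\mu_x)$ has the entries $q\xi_{xy}/a_1(x,y)+O(qn^{-2})$. By (\ref{E}) and Taylor's theorem, $1/a_1(x,y)$ is within $O(n^{-3})$ of a polynomial of bounded degree in $f_1(x)f_1(y)$ and $f_2(x)f_2(y)$. Our matrix is therefore entrywise within $O(1/n)$ of a matrix of rank $O(n)$.

We restrict it to a set of $\gg n^{4-3\delta}$ good points on which $\mu_x$ varies by at most $n^{-2\delta}$. By Lemma \ref{eigen}, there is an integer $\mu$ for which $qA_1+PA_2+\mu I$ has rank at most $n^{1+\delta}$. The entrywise cube of this matrix is $q^3A_1+P^3A_2+\mu^3I$, and it has rank at most $n^{3+3\delta}$. Hence all linear combinations of these two matrices are singular.

Put $X=\mu/q$. Eliminating $A_2$ or $A_1$, we find that, up to sign, the rational numbers
$$K_1=\frac{X(X^2-\beta^2)}{\beta^2-1}\qquad\text{and}\qquad K_2=\frac{X(X^2-1)}{\beta(\beta^2-1)}$$
are eigenvalues of $A_1$ and $A_2$. So they are integers.

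The lower bound on $q$ gives $X=\sqrt n/z_1+O(n^{-1/2})$. Thus, for a constant $c\in K$,
\begin{equation}\label{two}
\beta=\zeta+cX^{-2}+O(X^{-4}),\qquad q\ll X^{1+2\delta}.
\end{equation}
Assume that this happens for infinitely many $n$. We distinguish two cases.

Case 1: infinitely many of the points $(\beta,X)$ lie on an algebraic curve. Then infinitely many of the integer points $(K_1,K_2)$ lie on an irreducible plane curve defined over $\Q$. Since $K_2\to\infty$ and $K_1/K_2\to\zeta$, this curve has at least four points at infinity, one for each conjugate of $\zeta$. But by Siegel's theorem (see \cite{BG}), an irreducible affine curve with at least three points at infinity has only finitely many integer points.

Case 2: every curve contains only finitely many of these points. For a large integer $B$, consider the rational functions
$$\beta^iK_1^jK_2^lX^h\qquad(0\leq i\leq2B,\quad j,l\geq0,\quad j+l\leq B,\quad0\leq h\leq2).$$
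Their values become integers when multiplied by $q^{2B+2}$. So these values form a vector of height $O(X^T)$, with $T=(5+4\delta)B+O(1)$.

As polynomials in $X$, the functions have the leading terms $X^{3b+h}\beta^{i-l}(\beta^2-1)^{-b}$, where $b=j+l$. Choosing one function for each leading term, we get
$$M=3\sum_{b=0}^B(2B+b+1)\geq7.5B^2$$
linearly independent functions.

After division by $X^{3B+2}$, they are convergent power series over $K$ in $1/X$ and $\beta-\zeta-cX^{-2}$, and some have a non-zero constant term. By (\ref{two}), these two variables are $O(X^{-1})$ and $O(X^{-4})$. So Lemma \ref{schmidt} applies with $\ell(\tau)\sim\tau^2/8$. Letting $B\to\infty$ in (\ref{mean}), we get
$$5.04=5+4\delta\geq\tfrac23\sqrt{60}>5.16,$$
a contradiction. This completes the proof of Theorem \ref{main} for $t=9$ and $t=11$.

\section{Strengths $5$ and $7$}

In this section $m=1$. Let $\lambda=\sqrt{n+2}$ if $t=5$, and $\lambda=\sqrt{(n+4)/3}$ if $t=7$. We must show that, for large $n$, $\lambda$ is an integer, and that it is odd when $t=5$.

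Put $g_x=f_1(x)/\sqrt{n/2+s-2}$. By (\ref{E}), distinct good points satisfy
$$\lambda\,u_x\cdot u_y=A_{xy}\sqrt{1-g_xg_y},$$
where $A_{xy}\in\{\pm1\}$ for $t=5$ and $A_{xy}\in\{0,\pm1\}$ for $t=7$. Let $A_{xx}=0$ and $\mu_x=\lambda(1-g_x^2)^{-1/2}=\lambda+O(n^{-1/2})$. Then
\begin{equation}\label{gram}
A+\mathrm{diag}(\mu_x)=\Bigl(\lambda\,u_x\cdot u_y\,(1-g_xg_y)^{-1/2}\Bigr)_{x,y}.
\end{equation}
Since $g_xg_y=O(1/n)$, the binomial series shows that this matrix is entrywise within $O(n^{-20})$ of a matrix of rank $O(n)$.

By Lemma \ref{eigen}, there is an integer $k=\lambda+o(1)$ for which $A+kI$ has rank at most $n^{1.1}$. If $t=5$, then $k$ is odd, because $A$ has nullity at most $1$ modulo $2$. It remains to prove that $\theta=k^2-\lambda^2$ is zero. We assume the contrary.

\subsection{Two large sets of points}

Our matrices have order $O(n^3)$. So $\mathrm{diag}(\mu_x-k)$ is within $O(n^{-17})$, in operator norm, of a matrix of rank $O(n^{1.1})$. Hence all but $O(n^{1.1})$ good points satisfy $\mu_x=k+O(n^{-17})$, and thus
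\begin{equation}\label{regular}
g_x^2=\theta/k^2+O(n^{-17}).
\end{equation}
These points have mass at least $0.98$.

For $t=5$, the number $\theta$ is an integer, and (\ref{regular}) gives $f_1(x)^2\sim\theta/2$. For $t=7$, the number $3\theta$ is an integer, and $f_1(x)^2\sim3\theta/2$. Since $\sum_x\omega_xf_1(x)^2\leq1$, in both cases we get $1/3\leq\theta\leq2$, and $|f_1(x)|$ is asymptotic to a common value of at least $1/\sqrt2$.

Let ${\cal Y}_+$ and ${\cal Y}_-$ consist of these points with $g_x>0$ and with $g_x<0$, respectively. We have $\sum_x\omega_xf_1(x)=0$, and by the Cauchy--Schwarz inequality the remaining points contribute at most $\sqrt{0.02}$ to this sum. So the masses of ${\cal Y}_+$ and ${\cal Y}_-$ differ by at most $0.2+o(1)$, and each exceeds $0.3$.

\begin{lem}\label{greedy}
For large $n$, every subset of ${\cal Y}$ of mass at least $0.3$ contains $j=n-\lceil\sqrt n\,\rceil$ points whose Gram matrix $(u_x\cdot u_y)$ has determinant $e^{-n+o(n)}$ and least eigenvalue at least $n^{-8}$.
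\end{lem}

\emph{Proof.} We choose the points one at a time. Suppose that $i<j$ linearly independent vectors have been chosen. Let $c=n-i$, and let $\tau_i$ be the trace of the inverse of their Gram matrix. For a unit vector $u$, let $\Delta(u)$ be its squared distance from their span, and let $b(u)$ be the coefficient vector of its projection.

On the sphere, $\Delta$ has mean $c/n$ and variance at most $2c/n^2$, while $|b|^2$ has mean $\tau_i/n$. The same holds on $({\cal Y},\omega)$. So, outside a set of mass at most $0.2$, we have
$$\Delta(u_x)=(1+O(n^{-1/4}))\,c/n,\qquad|b(u_x)|^2\leq10\tau_i/n.$$
We choose such a point from the given subset. The Gram determinant is multiplied by $\Delta(u_x)$, and
$$\tau_{i+1}=\tau_i+\frac{1+|b(u_x)|^2}{\Delta(u_x)}\leq\Bigl(1+\frac{11}c\Bigr)\tau_i+n.$$
In the end, the determinant is $e^{o(n)}n!/n^n$, and $\tau_j\ll n^{2+11/2}$. \hfill$\Box$

\subsection{A determinant between $0$ and $1$}

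Apply Lemma \ref{greedy} to ${\cal Y}_+$ and to ${\cal Y}_-$. Let $\Gamma_+$ and $\Gamma_-$ be the two Gram matrices, and let $\Gamma$ be the matrix of inner products between the two sets. By (\ref{gram}) and (\ref{regular}), the principal submatrix of $A+kI$ on these $2j$ points is entrywise within $O(n^{-16})$ of
$$S=k\begin{pmatrix}\Gamma_+&\gamma\Gamma\\ \gamma\Gamma^T&\Gamma_-\end{pmatrix},\qquad\text{where}\quad\gamma=\sqrt{\frac{k^2-\theta}{k^2+\theta}}.$$
The least eigenvalue of $S$ is at least $k(1-\gamma)n^{-8}\geq n^{-9}$. So the determinant of our integer submatrix is $(1+o(1))\det S$, and in particular it is positive.

Let $\vartheta_1,\dots,\vartheta_j$ be the principal angles between the spans of the two sets. Then
$$\det S=k^{2j}\det\Gamma_+\det\Gamma_-\prod_{i=1}^j(1-\gamma^2\cos^2\vartheta_i).$$
At least $2j-n$ of the angles are zero, and $1-\gamma^2\leq2\theta/k^2\leq4/k^2$. Therefore
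$$\det S\leq k^{2(n-j)}\,4^n\,e^{-2n+o(n)}=\bigl(4/e^2+o(1)\bigr)^n,$$
which tends to zero. For large $n$ we have found an integer strictly between $0$ and $1$. Hence $\theta=0$, and the proof of Theorem \ref{main} is complete.

\end{document}
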